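# Sidon decompositions and higher energies for images of finite rank subgroups of abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f:A\to\mathbb P^n$ be a finite morphism from an abelian variety, and let $\Gamma\subset A$ be a subgroup of rank $r$. Choi proved that every finite $X\subset f(\Gamma)\cap\mathbb A^n$ has additive energy at most $C^{1+r}|X|^2$. We prove that the whole set $f(\Gamma)\cap\mathbb A^n$ is a union of $C^{1+r}$ Sidon sets, and likewise of $B_m$-sets for each $m$. We bound the $m$-fold energy by $C|X|^m+C^{1+r}|X|^{m-1}$, so the leading constant is independent of the rank. We also give asymptotic formulas for energies and sumsets. Finally, we prove $m$-fold energy bounds for correspondences from a semiabelian variety to any commutative algebraic group, under a condition that is necessary and sufficient.

## 1. Introduction

For a finite subset $X$ of an abelian group, let $mX$ be its $m$-fold sumset. Let $E_m(X)$ be the number of solutions in $X^{2m}$ of
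$$y_1+\dots+y_m=y_{m+1}+\dots+y_{2m}.\tag{1}$$
Then $E_m(X)\ge |X|^m$, and Cauchy–Schwarz gives $|mX|\,E_m(X)\ge |X|^{2m}$. A set is a *$B_m$-set* if, in every solution of (1) in that set, the right side is a permutation of the left side. A $B_2$-set is a *Sidon set*.

**Setting (∗).** Let $A$ be an abelian variety of dimension $g\ge1$ over an algebraically closed field $F$ of characteristic $0$. Let $f:A\to\mathbb P^n$ be a morphism, finite of degree $d$ onto an image of degree $t$. Let $\Gamma\subset A(F)$ be a subgroup of finite rank $r$. Fix an affine chart $\mathbb A^n\subset\mathbb P^n$ and put $\Lambda=f(\Gamma)\cap\mathbb A^n$.

### Previous results

In this setting Choi [3, Theorem 1.1] proved that every finite $X\subset\Lambda$ satisfies
$$E_2(X)\le C^{1+r}|X|^2,\qquad |X+X|\ge C^{-1-r}|X|^2,\qquad C=C(g,d,t).\tag{2}$$
To my knowledge this is the best result known in arbitrary dimension. The case of simple $A$ was proved in [2]. That paper names two limitations of the method: it handles only two-fold sums, and only finite morphisms to $\mathbb P^n$ rather than general correspondences.

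In dimension one, Harrison, Mudgal and Schmidt [10, Theorem 2.1] proved
$$|\mathcal C_1(Z)+\dots+\mathcal C_m(Z)|\ge C^{-1-r}|Z|^m .$$
Here $Z$ is a finite subset of a rank $r$ subgroup of $\mathbb G_m$ or of an elliptic curve. The $\mathcal C_i$ are correspondences of bounded degree to a one-dimensional group, and none is a translate of a subgroup.

Related results concern linear equations in multiplicative groups [4], three-term relations among $x$-coordinates [1], and patterns on elliptic curves [7].

### New results

The first theorem has exactly the hypotheses of (2).

**Theorem A.** *Assume (∗) and let $m\ge2$. There is $C=C(g,d,t,m)$ with the following properties.*

**(a)** *$\Lambda$ is a union of at most $C^{1+r}$ $B_m$-sets.*

**(b)** *Every $X\subset\Lambda$ of finite size $N\geq 1$ satisfies*
$$E_m(X)\le C N^m+C^{1+r}N^{m-1}.$$
*In particular, $|mX|\ge N^m/(2C)$ whenever $N\ge C^r$.*

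**(c)** *For such $X$, choose $\widetilde X\subset\Gamma$ mapping bijectively onto $X$. Let $\kappa$ be the largest number of points of $\widetilde X$ in one translate of a proper abelian subvariety of $A$, so that $\kappa=1$ if $A$ is simple. Put $M=\max_u|X\cap(u-X)|$. Then*
$$\Bigl|E_m(X)-\sum_{0\le s\le m/2}\frac{(m!)^2}{4^s(s!)^2(m-2s)!}\,N^{m-2s}M^{2s}\Bigr|\le C^{1+r}\kappa N^{m-1},$$
$$\Bigl|\,|mX|-\frac{N^m}{m!}\Bigr|\le C^{1+r}\kappa N^{m-1}.$$

Already for $m=2$, each of (a) and (b) implies (2). Section 7 shows that neither follows from a bound of the form (2).

For example, let $E/\mathbb Q$ be an elliptic curve of rank $r$. The $x$-coordinates of its rational points split into $C^{1+r}$ Sidon sets, with $C$ absolute. Any $N$ of them have $N^2/2+O(C^{1+r}N)$ distinct pairwise sums.

The second theorem removes both limitations named in [2]. We work over $\mathbb C$, and *coset* means a translate of a connected algebraic subgroup.

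A constructible subset of $\mathbb P^{n_1}\times\dots\times\mathbb P^{n_s}$ has *complexity at most $D$* if $s,n_i\le D$ and it is a Boolean combination of at most $D$ hypersurfaces of degree at most $D$. An algebraic group has complexity at most $D$ if it is embedded in such a product so that the group and the graph of its addition have complexity at most $D$.

Let $S$ be a semiabelian variety and $G$ a commutative algebraic group. Let $W\subset S\times G$ be constructible, with finite (possibly empty) fibres over $S$. For $Z\subset S$ put
$$W(Z)=\{y\in G:(x,y)\in W\text{ for some }x\in Z\}.$$
Consider the following condition.

> **(N)** If $W$ contains a dense open subset of a coset $w+H\subset S\times G$, then $H\subset S\times\{0\}$.

**Theorem B.** *Suppose that $S,G,W$ have complexity at most $D$ and that (N) holds. Let $k\ge2$, and let $\Gamma\subset S$ be a subgroup of finite rank $r$. Then for all $u\in G$, all choices of signs, and all finitely supported $a_i:W(\Gamma)\to[0,\infty)$,*
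$$\sum_{\pm y_1\pm\dots\pm y_k=u}\ \prod_{i=1}^k a_i(y_i)\le C(D,k)^{1+r}\prod_{i=1}^k\|a_i\|_2.\tag{3}$$
*In particular, with $C=C(D,2m)$, all finite sets $X,X_1,\dots,X_m\subset W(\Gamma)$ satisfy*
$$E_m(X)\le C^{1+r}|X|^m,\qquad |X_1+\dots+X_m|\ge C^{-1-r}|X_1|\cdots|X_m|.$$
*Conversely, if (N) fails, then $W(\Gamma)$ contains an infinite arithmetic progression for some $\Gamma$ of rank at most $2$.*

Any $H$ as in the hypothesis of (N) maps to $S$ with finite kernel. It is therefore semiabelian, and it is an abelian variety if $S$ is. So (N) is automatic when $G=\mathbb G_a^n$, and also when $S$ is an abelian variety and $G$ is linear.

Thus Theorem B applies to **every rational map** $S\dashrightarrow\mathbb A^n$ on its domain of definition, with no finiteness hypothesis. Since (N) is preserved by finite unions, it also extends [10, Theorem 2.1] to all dimensions and to energies.

**Corollary C.** *Let $Z$ be a nonempty finite subset of $A$, respectively $S$. Let $m\ge 2$.*

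1. *In the setting of Theorem A, if $|Z+Z|\le K|Z|$ with $K\ge2$, then $f(Z)\cap\mathbb A^n$ is a union of at most $K^{C(g,d,t,m)}$ $B_m$-sets.*
2. *In the setting of Theorem B, if $|Z+Z|\le K|Z|$ with $K\ge 2$, then $E_m(X)\le K^{C(D,m)}|X|^m$ for all $X\subset W(Z)$.*
3. *In the setting of Theorem B, for each $\epsilon>0$ there are $\ell$ and $c>0$, depending only on $D,m,\epsilon$, such that*
$$|\ell Z|>|Z|^m\qquad\text{or}\qquad |mW(Z)|\ge c\,|Z|^{-\epsilon}|W(Z)|^m .$$

Part 3 is a version in all dimensions of the Bourgain–Chang type theorem [10, Theorem 1.3].

### Method and inputs

Choi applies Mordell–Lang to the fibres of $(P,Q)\mapsto f(P)+f(Q)$. We apply it to the whole solution variety of (1), and then determine the shape of the cosets in that variety.

On a coset, the equation becomes a functional equation. We isolate one of its terms by repeated differencing, a device familiar from proofs of the Darmois–Skitovich theorem. The main geometric step for Theorem A is Lemma 3.1, which shows that iterated differences of a finite morphism along abelian subvarieties do not vanish identically.

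Theorem A, and Theorem B for abelian $S$, use the uniform Mordell–Lang theorem of Gao–Ge–Kühne [6]. For general $S$, Theorem B uses its semiabelian extension in the preprint of Han–Luo–Yu [9]. We do not use (2), and we do not compute the constants.

## 2. Uniformity and Mordell–Lang

A number is *bounded* if it is bounded in terms of $(g,d,t,m)$ in Theorem A, or $(D,k)$ in Theorem B. A constructible set is *bounded* if its complexity is. The letter $C$ denotes a bounded constant that may change from line to line. It never depends on $\Gamma$ or $r$.

We use the following standard facts.

* A set defined from bounded sets by a first-order formula of bounded length, with arbitrary parameters, is bounded. This is quantifier elimination.
* The Zariski closure of a bounded set has boundedly many irreducible components, each bounded and of bounded degree. In particular, a bounded finite set has bounded cardinality.
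* The locus where a projection between bounded varieties fails to be étale is bounded.

The last two facts follow by spreading out and noetherian induction, because sets of a given complexity are fibres of finitely many algebraic families.

**Theorem 2.1** ([6, Theorem 1.1] for abelian varieties; [9, Theorem 1.1] in general). *Let $Y$ be an irreducible closed subvariety of a complex semiabelian variety $S$, and let $\Gamma\subset S$ have rank $r$. Then $Y\cap\Gamma$ is covered by at most $c(\dim S,\deg Y)^{1+r}$ cosets contained in $Y$.*

For abelian $S$, the degree is taken with respect to any ample line bundle. In general one compactifies the toric part by a power of $\mathbb P^1$, and uses the boundary divisor plus the pullback of an ample bundle on the abelian quotient.

If $S$ and $Y$ are bounded, this degree can be taken bounded. For abelian $S$, use the given embedding. In general, the torus, the polarized abelian quotient and the compactification spread out from the geometric generic fibre of a family, and noetherian induction applies again.

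**Proposition 2.2.** *Let $S$ be a bounded semiabelian variety, $Y\subset S$ a bounded closed set, and $\Gamma\subset S$ a subgroup of rank $r$. Then $Y\cap\Gamma$ is covered by at most $C^{1+r}$ bounded cosets contained in $Y$.*

*Proof.* Apply Theorem 2.1 to the components of $Y$, and enlarge each coset to a maximal coset in $Y$. It remains to show that maximal cosets are bounded. This is well known, by Bogomolov for abelian varieties and Bombieri–Zannier for tori. Here is a proof.

After a translation, the maximal coset is a subgroup $H$. Let $Y_0$ be a component of $Y$ containing $H$. If $Y_j+h\ne Y_j$ for some $h\in H$, let $Y_{j+1}$ be a component of $Y_j\cap(Y_j+h)$ containing $H$. The dimension drops at each step, so we reach a bounded $H$-stable variety $Y_s\supset H$. Since $0\in Y_s$,
$$H\subset \operatorname{Stab}(Y_s)^0\subset Y_s\subset Y .$$
By maximality $H=\operatorname{Stab}(Y_s)^0$, which is bounded. ∎

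We also use a result of Rémond [11, Proposition 4.1], quoted in [3, Lemma 2.2]:

> **(R)** The number of abelian subvarieties of degree at most $\delta$ in a polarized abelian variety is bounded in terms of $\delta$ and the dimension and degree of the ambient variety.

**Reductions for Theorem A.** The group $\Gamma$ is countable. So all the data descend to a countable algebraically closed field, which embeds in $\mathbb C$. Extensions of algebraically closed fields create no new abelian subvarieties. We may therefore take $F=\mathbb C$. We may also assume $\Lambda\neq\emptyset$.

The bundle $L=f^*\mathcal O(1)$ is ample, with $(L^g)=dt$ and $h^0(L)=dt/g!$. Replace $\mathbb P^n$ by the linear span of $f(A)$, so that $n<dt$. This changes the coordinates on $\Lambda$ by an affine isomorphism, which affects neither (1) nor $M$. Embed $A$ by $L^{\otimes3}$. Then $A$, the graph of addition and the graph of $f$ have bounded degree in spaces of bounded dimension, so they are bounded.

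## 3. Three lemmas on finite morphisms

In this section $f=(s_0:\dots:s_n):A\to\mathbb P^n$ is any finite morphism from a nonzero complex abelian variety, with $s_0\ne0$. The $s_i$ are sections of the ample bundle $L=f^*\mathcal O(1)$, and they have no common zero. Put
$$V=\{s_0\ne0\},\qquad \phi=(s_1/s_0,\dots,s_n/s_0):V\to\mathbb C^n .$$
Write $\Delta_b\phi(x)=\phi(x+b)-\phi(x)$. Identities involving $\phi$ are identities of rational maps.

**Lemma 3.1.** *Let $A_1,\dots,A_s$ be nonzero abelian subvarieties of $A$, not necessarily distinct. Then there are $b_j\in A_j$ with $\Delta_{b_1}\cdots\Delta_{b_s}\phi\not\equiv0$.*

*Proof.* There are only countably many abelian subvarieties of $A$. So we can choose $v\in\operatorname{Lie}A$ tangent to no proper one. Then $\gamma(\tau)=\exp(\tau v)$, $\tau\in\mathbb C$, has Zariski dense image. Hence
$$\lambda(x)=\operatorname{ord}_{\tau=0}\,s_0(x+\gamma(\tau))$$
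is finite for every $x\in A$.

Let $\partial_v$ be the invariant vector field given by $v$. In a local trivialization of $L$, the set $\{\lambda\ge l\}$ is defined by $\partial_v^js_0=0$ for $0\le j<l$. These sets are therefore Zariski closed. They decrease and have empty intersection, so $\lambda$ attains a maximum $\mu$. Let $T=\{\lambda=\mu\}$, a nonempty closed set with its reduced structure.

All derivatives $\partial_v^js_0$ with $j<\mu$ vanish on $T$. By the Leibniz rule, the local functions $\partial_v^\mu s_0$ therefore glue to a section of $L|_T$. This section vanishes nowhere. Thus $L|_T$ is both trivial and ample, and the projective set $T$ is **finite**. In particular $T\neq A$, so $\mu\ge1$.

Fix $x\in T$. For $I\subset\{1,\dots,s\}$ write $b_I=\sum_{j\in I}b_j$. If $I\ne\emptyset$, the map $(b_j)\mapsto b_I$ is nonconstant on the irreducible variety $\prod_j A_j$. We can therefore choose the $b_j$ so that $x+b_I\notin T$ for every nonempty $I$.

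The $s_i$ have no common zero. So for any $x'\in A$, the vector-valued function $\phi(x'+\gamma(\tau))$ has a pole of order exactly $\lambda(x')$ at $\tau=0$, where order $0$ means no pole. Now consider
$$\Delta_{b_1}\cdots\Delta_{b_s}\phi\,(x+\gamma(\tau))=\sum_I(-1)^{s-|I|}\phi(x+b_I+\gamma(\tau)).$$
The term $I=\emptyset$ has a pole of order $\mu$, and every other term has a pole of smaller order. The sum is therefore not identically zero. ∎

**Lemma 3.2.** *Let $A'\subset A$ be a nonzero abelian subvariety, and let $Q_0\in V$. There are only finitely many $Q\in V$ for which $b\mapsto\phi(Q+b)-\phi(Q_0+b)$ is constant on $A'$.*

*Proof.* The set of such $Q$ is constructible. If it is infinite, it contains a dense open subset of an irreducible projective curve in $A$. By ampleness, $s_0$ vanishes at some point $Q_\infty$ of this curve. Choose points $Q_1,Q_2,\dots$ of our set converging to $Q_\infty$.

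Let $b\in A'$ be such that $Q_\nu+b\in V$ for all $\nu\ge0$. This excludes only countably many proper closed subsets of $A'$, so there are infinitely many such $b$. For each of them,
$$\phi(Q_\nu+b)=\phi(Q_\nu)+w,\qquad\text{where } w=\phi(Q_0+b)-\phi(Q_0).$$
Translation by $w$ extends to an automorphism of $\mathbb P^n$ that fixes the hyperplane at infinity pointwise. Letting $\nu\to\infty$ gives $f(Q_\infty+b)=f(Q_\infty)$. This contradicts the finiteness of $f$. ∎

**Lemma 3.3.** *There is $u_0\in\mathbb C^n$, depending only on $\phi$, with the following property. Let $\alpha,\beta:H\to A$ be surjective homomorphisms of abelian varieties, and let $P,Q\in A$.*

* *If $\phi(P+\alpha h)-\phi(Q+\beta h)\equiv u$, then $u=0$.*
* *If $\phi(P+\alpha h)+\phi(Q+\beta h)\equiv u$, then $u=u_0$.*

*Proof.* Let $\rho$ be the image under $\phi$ of Haar probability measure on $A$. For Haar-random $h\in H$, both $\phi(P+\alpha h)$ and $\phi(Q+\beta h)$ have law $\rho$.

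The first identity makes $\rho$ invariant under translation by $u$. For a probability measure on $\mathbb C^n$ this forces $u=0$.

The second identity makes $\rho$ invariant under $y\mapsto u-y$. Two different reflections of this form compose to a nonzero translation, so at most one $u$ can occur. Call it $u_0$, and put $u_0=0$ if none occurs. ∎

## 4. Proof of Theorem A

Choose coordinates so that $\Lambda=\phi(\Gamma\cap V)$.

### 4.1. Cosets of solutions

Let $2\le k\le2m$ and let $c_1,\dots,c_k$ be nonzero integers. Put
$$\Sigma=\Bigl\{P\in V^k:\ \sum_ic_i\phi(P_i)=0\Bigr\}.$$
This set is bounded and closed in $V^k$. The group $\Gamma^k$ has rank $kr$. By Proposition 2.2, $\Sigma\cap\Gamma^k$ is covered by at most $C^{1+r}$ bounded cosets $z+H\subset\overline\Sigma$, each meeting $\Sigma$. We call these the *solution cosets*.

Since $\overline\Sigma\cap V^k=\Sigma$, every $P\in\Sigma\cap(z+H)$ satisfies
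$$\sum_ic_i\phi(P_i+h_i)\equiv0\qquad(h\in H).\tag{4}$$

Let $p_i:H\to A$ be the $i$-th projection, and put $K_i=(\ker p_i)^0$. Since $H$ is bounded, the kernel of the projection of $H$ to any set of coordinates has boundedly many components. We use this repeatedly.

**Proposition 4.1.** *For every solution coset and every $i$, there is $j\ne i$ with $K_j\subset K_i$.*

*Proof.* Suppose not. Then $A_j=p_i(K_j)$ is a nonzero abelian subvariety of $p_i(H)$ for every $j\ne i$. Take arbitrary $b_j\in A_j$, and lift them to $h^{(j)}\in K_j$.

Apply $\prod_{j\ne i}\Delta_{h^{(j)}}$ to (4). The factor $\Delta_{h^{(j)}}$ kills the $j$-th term, so only the $i$-th term remains. We obtain
$$\Bigl(\prod_{j\ne i}\Delta_{b_j}\Bigr)\phi(P_i+\cdot)\equiv0\quad\text{on }p_i(H).$$
The morphism $x\mapsto f(P_i+x)$ on $p_i(H)$ is finite, and its image meets the chart because $P_i\in V$. Since the $b_j$ were arbitrary, this contradicts Lemma 3.1. ∎

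If $K_j\subset K_i$, then $p_i(\ker p_j)$ is finite of bounded order. So for $P\in z+H$, the coordinate $P_j$ determines $P_i$ up to at most $C$ possibilities.

### 4.2. Proof of (a)

Choose $\widetilde\Lambda\subset\Gamma\cap V$ mapping bijectively onto $\Lambda$. We define a directed graph on $\widetilde\Lambda$.

Run over all $k$ with $2\le k\le 2m$, all integer vectors $(c_i)$ with $0<|c_i|\le m$, all the corresponding solution cosets $z+H$, and all $i\ne j$ with $K_j\subset K_i$. For each $P\in(z+H)\cap\widetilde\Lambda^k$ with $P_i\ne P_j$, draw an arrow $P_j\to P_i$.

By the last remark of §4.1, every out-degree is at most some integer $\delta\le C^{1+r}$. Every nonempty finite subgraph of the underlying graph therefore has a vertex of degree at most $2\delta$. By induction, all finite subgraphs have proper colourings with $2\delta+1$ colours. By the de Bruijn–Erdős compactness theorem, so does the whole graph.

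Suppose that the image of a colour class contains a solution of (1) whose two sides are not permutations of each other. Collecting equal terms gives
$$\sum_{i=1}^kc_i\phi(P_i)=0,$$
with distinct $P_i$ of the same colour and $0<|c_i|\le m$. Here $\sum c_i=0$, so $2\le k\le2m$. The tuple $P$ lies on a solution coset. By Proposition 4.1, two of its coordinates are joined by an arrow, which is a contradiction. Hence every colour class maps onto a $B_m$-set. ∎

### 4.3. Proof of (b)

From now on let $k=2m$, with $c_i=1$ for $i\le m$ and $c_i=-1$ for $i>m$. Let $\widetilde X\subset\Gamma$ map bijectively onto $X$. Then $E_m(X)=|\Sigma\cap\widetilde X^{2m}|$.

Call a solution coset *thin* if the projection of $H$ to some $m-1$ coordinates has finite kernel. A thin coset contains at most $CN^{m-1}$ points of $\widetilde X^{2m}$. So all thin cosets together contribute at most $C^{1+r}N^{m-1}$.

**Lemma 4.2.** *If a solution coset is not thin, then the indices can be partitioned into pairs $\{i_a,j_a\}$, $1\le a\le m$, with the following properties.*

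1. *The projection of $H$ to the coordinates $i_1,\dots,i_m$ has finite kernel.*
2. *Let $H_a$ be the identity component of the kernel of the projection to the coordinates $(i_b)_{b\ne a}$. Then $H_a$ is bounded and nonzero, and its coordinates other than $i_a,j_a$ vanish. Both $p_{i_a}$ and $p_{j_a}$ have finite kernel on $H_a$.*

*Proof.* Let $K_{i_1},\dots,K_{i_\ell}$ be the distinct inclusion-minimal groups among $K_1,\dots,K_{2m}$. Every $K_i$ contains one of them. So the identity component of the kernel of the projection to $i_1,\dots,i_\ell$ lies in every $K_i$, and is zero. Since the coset is not thin, $\ell\ge m$.

By Proposition 4.1, each minimal group occurs at least twice in the list $K_1,\dots,K_{2m}$. Hence $\ell=m$, and the indices split into pairs with $K_{i_a}=K_{j_a}$. This proves 1.

The group $H_a$ is bounded, and it is nonzero because the coset is not thin. It lies in $K_{i_b}=K_{j_b}$ for each $b\ne a$, so those coordinates vanish on it. A connected subgroup of $H_a$ killed by $p_{i_a}$ or $p_{j_a}$ lies in every $K_i$, and so is zero. ∎

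Restrict (4) to $H_a$. For every $P\in\Sigma\cap(z+H)$ and every $a$, we find that
$$h\longmapsto c_{i_a}\phi(P_{i_a}+h_{i_a})+c_{j_a}\phi(P_{j_a}+h_{j_a})\quad\text{is constant on }H_a.\tag{5}$$

We now count the solutions on all the non-thin cosets at once, which avoids a factor $C^{1+r}$. Regard each $H_a$ as an abelian subvariety of $A^2$, through the coordinates $(i_a,j_a)$. It has bounded degree and nonzero second projection. By (R), the set $\mathcal H$ of all subvarieties of $A^2$ arising in this way has bounded cardinality.

For $P\in V$, let $R(P)$ be the set of $Q\in V$ such that
$$(h_1,h_2)\longmapsto\phi(P+h_1)\pm\phi(Q+h_2)$$
is constant on $H'$, for some $H'\in\mathcal H$ and some sign.

Fix $P$, $H'$ and the sign. If $Q$ and $Q_0$ both qualify, then $\phi(Q+\cdot)-\phi(Q_0+\cdot)$ is constant on the second projection of $H'$. By Lemma 3.2, the qualifying $Q$ form a finite set. This set is defined by a bounded formula, so its cardinality is bounded. Hence $|R(P)|\le C$ for every $P\in V$.

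By (5), every solution on a non-thin coset satisfies $P_{j_a}\in R(P_{i_a})$ for all $a$, for some arrangement of the indices into ordered pairs. There are at most $(2m)!\,(CN)^m$ such tuples in $\widetilde X^{2m}$. Adding the contribution of the thin cosets gives
$$E_m(X)\le CN^m+C^{1+r}N^{m-1}.$$
The sumset bound follows by Cauchy–Schwarz. ∎

### 4.4. Proof of (c)

For $u\in\mathbb C^n$, call $y\in X^{2m}$ *$u$-trivial* if there is a perfect matching of the indices such that

* $y_i=y_j$ for each matched pair on opposite sides of (1), and
* $y_i+y_j=u$ for each matched pair on the same side.

The two sides contain equally many pairs of the second kind. So every $u$-trivial tuple solves (1).

**Claim.** With $u_0$ as in Lemma 3.3, at most $C^{1+r}\kappa N^{m-1}$ solutions of (1) in $X^{2m}$ fail to be $u_0$-trivial.

The thin cosets contribute within this bound. Consider a non-thin coset, with the notation of Lemma 4.2.

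Suppose first that $p_{i_a}(H_a)\ne A$ for some $a$. There are at most $N^{m-1}$ choices for $(P_{i_b})_{b\ne a}$. Each confines $P$ to boundedly many cosets of $H_a$, and so leaves at most $C\kappa$ choices for $P_{i_a}$. By Lemma 4.2(1), $P$ is then determined up to $C$ possibilities. So this coset contributes at most $C\kappa N^{m-1}$.

Otherwise $p_{i_a}(H_a)=A$ for all $a$. Then also $p_{j_a}(H_a)=A$, since both projections have finite kernel on $H_a$. By (5) and Lemma 3.3, every solution on this coset is $u_0$-trivial. This proves the claim.

Let $T(u)$ be the number of $u$-trivial tuples, and put $M_u=|X\cap(u-X)|$. The number of matchings with $s$ pairs inside each side is
$$w_s=\Bigl(\frac{m!}{2^ss!(m-2s)!}\Bigr)^2(m-2s)!=\frac{(m!)^2}{4^s(s!)^2(m-2s)!}.$$
Each such matching accounts for exactly $N^{m-2s}M_u^{2s}$ tuples. The union of two distinct matchings has at most $m-1$ connected components, so at most $N^{m-1}$ tuples belong to both. Therefore
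$$T(u)=\sum_sw_sN^{m-2s}M_u^{2s}+O_m(N^{m-1}).$$
By the claim,
$$\max_uT(u)\le E_m(X)\le T(u_0)+C^{1+r}\kappa N^{m-1}.$$
Since $M=\max_u M_u$, the energy formula follows.

For the sumset, discard from $X^m$ each tuple that has two entries summing to $u_0$. Also discard each tuple that is the left half of a solution which is not $u_0$-trivial. At most $C^{1+r}\kappa N^{m-1}$ tuples are discarded. The sum of a remaining tuple is represented only by permutations of that tuple. Hence
$$\frac{N^m-C^{1+r}\kappa N^{m-1}}{m!}\le|mX|\le\binom{N+m-1}{m}=\frac{N^m}{m!}+O_m(N^{m-1}).$$
This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

In this generality a coordinate need not be determined by any single other coordinate. We show instead that it is determined, up to bounded ambiguity, by the pieces of information it shares with each of the others. Condition (N) enters through the following lemma.

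**Lemma 5.1.** *Assume (N). Let $(x,y)\in W$ and $v\in\operatorname{Lie}S$. Let $q:\mathbb C\to\operatorname{Lie}G$ be a polynomial map with $q(0)=0$. If*
$$(x+\exp\tau v,\ y+\exp q(\tau))\in W$$
*for all small $\tau$, then $q=0$.*

*Proof.* After translating $W$, assume $(x,y)=0$. Put $\psi(\tau)=(\exp\tau v,\exp q(\tau))$, and let $U$ be the Zariski closure of $\psi(\mathbb C)$. By the identity theorem, $U$ is irreducible and is also the closure of the image of any disc. Since $W$ is constructible, it contains a dense open subset of $U$.

Let $S'$ be the Zariski closure of $\exp(\mathbb Cv)$, a semiabelian subvariety of $S$. The projection $U\to S'$ is dominant and generically finite. Through $\psi$, regard $\mathbb C(S')\subset\mathbb C(U)$ as fields of meromorphic functions of $\tau$. The first is stable under $d/d\tau$, which acts as the invariant vector field $v$. Its finite extension $\mathbb C(U)$ is therefore stable too.

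Let $\omega$ be an invariant $1$-form on $G$. Its pullback to $U$ can be written $\sum_l e_l\,de'_l$ with $e_l,e_l'\in\mathbb C(U)$. Pulling back by $\psi$ shows that the polynomial $\omega(q'(\tau))$ belongs to $\mathbb C(U)$.

Suppose $\deg q\ge2$. Then this polynomial is nonconstant for some $\omega$, so $\tau$ is algebraic over $\mathbb C(S')$. The Zariski closure of $\{(\exp\tau v,\tau)\}$ in $S'\times\mathbb G_a$ is then a connected algebraic subgroup of dimension $\dim S'$. It is isogenous to $S'$, hence semiabelian. But it surjects onto $\mathbb G_a$, which is impossible.

So $q$ is linear, $\psi$ is a homomorphism, and $U$ is a connected algebraic subgroup. By (N), $U\subset S\times\{0\}$. Hence $q=0$. ∎

We now prove (3). Replace $W$ by its union with $\{(x,-y):(x,y)\in W\}$, which still satisfies (N). We may then assume that all signs are $+$. The fibres of $W\to S$ have at most $d_0$ points, with $d_0$ bounded.

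**Step 1: reduction to one coset.** Put
$$\Sigma=\Bigl\{(x,y)\in S^k\times G^k:\ (x_i,y_i)\in W\text{ for all }i,\ \ \sum_i y_i=u\Bigr\}.$$
The projection $\pi:\Sigma\to S^k$ has finite fibres. In characteristic $0$, a dominant generically finite morphism is étale on a dense open set. By induction on dimension, $\Sigma$ is therefore a union of boundedly many bounded irreducible locally closed sets $\Sigma_\alpha$ such that
$$\pi:\Sigma_\alpha\to Y_\alpha:=\overline{\pi(\Sigma_\alpha)}$$
is étale. By Proposition 2.2, each $Y_\alpha\cap\Gamma^k$ is covered by at most $C^{1+r}$ bounded cosets $z+H\subset Y_\alpha$.

Choose $\sigma:W(\Gamma)\to\Gamma$ with $(\sigma(y),y)\in W$, and apply it to tuples coordinatewise. Fix $\alpha$ and one coset $z+H$, and put
$$\mathcal T=\{y\in W(\Gamma)^k:\ (\sigma(y),y)\in\Sigma_\alpha,\ \sigma(y)\in z+H\}.$$
At most $C^{1+r}$ such sets cover all the solutions. So it suffices to prove
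$$\sum_{y\in\mathcal T}\prod_ia_i(y_i)\le C\prod_i\|a_i\|_2.\tag{6}$$

Let $p_i:H\to S$ be the $i$-th projection. Define the bounded groups
$$J_i=\ker p_i,\qquad J_i^+=\bigcap_{j\ne i}(J_i+J_j),\qquad S_i=p_i\bigl((J_i^+)^0\bigr).$$

**Step 2: invariance.** We claim the following.

> If $(x,y)\in\Sigma_\alpha$ and $x\in z+H$, then $W$ contains a dense open subset of $(x_i+S_i)\times\{y_i\}$ for each $i$.

An étale map is a local analytic isomorphism, and $x+H\subset Y_\alpha$. So there are holomorphic germs $\eta_j:(\operatorname{Lie}H,0)\to(\operatorname{Lie}G,0)$ with
$$\bigl(x+\exp\xi,\ (y_j+\exp\eta_j(\xi))_j\bigr)\in\Sigma_\alpha$$
for all small $\xi$. They satisfy $\sum_j\eta_j=0$.

Moving $\xi$ in a direction $w\in\operatorname{Lie}J_j$ does not change the $j$-th coordinate of $x+\exp\xi$. Since $W$ has finite fibres over $S$, it follows that
$$\partial_w\eta_j=0\qquad(w\in\operatorname{Lie}J_j).\tag{7}$$

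Let $v\in\operatorname{Lie}J_i^+$. For each $j\ne i$, write $v=w_j+w_j'$ with $w_j\in\operatorname{Lie}J_j$ and $w_j'\in\operatorname{Lie}J_i$. Apply $\prod_{j\ne i}\partial_{w_j}$ to $\sum_j\eta_j=0$. By (7), only the $i$-th term survives, and on that term each $\partial_{w_j}$ may be replaced by $\partial_v$. Thus
$$\partial_v^{\,k-1}\eta_i=0 .$$

So $\tau\mapsto\eta_i(\tau v)$ is a polynomial. It is zero by Lemma 5.1, applied at $(x_i,y_i)$ in the direction $dp_i(v)$. Hence $\eta_i$ vanishes near $0$ on $\operatorname{Lie}J_i^+$. It follows that $(x_i+b,y_i)\in W$ for all $b$ in an analytic neighbourhood of $0$ in $S_i$. Such a neighbourhood is Zariski dense and $W$ is constructible, so the claim follows.

Finitely many dense open subsets of a coset have a common point. So for a given coset $x'+S_i$, there are at most $d_0$ points $y'$ such that $W$ contains a dense open subset of $(x'+S_i)\times\{y'\}$.

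**Step 3: counting.** For $y\in\mathcal T$, write $\sigma(y)=z+h$ with $h\in H$. For each unordered pair $i\neq j$ put
$$\theta_{ij}=h\bmod(J_i+J_j),$$
and let $\theta_i=(\theta_{ij})_{j\ne i}$. On $\mathcal T$ these labels have two properties.

* *The value $y_i$ determines $\theta_i$.* Indeed it determines $h_i=\sigma(y_i)-z_i$, and hence $h\bmod J_i$.
* *The label $\theta_i$ determines $y_i$ up to at most $e=d_0\max_j[J_j^+:(J_j^+)^0]$ possibilities.* Indeed it determines $h\bmod J_i^+$. This confines $\sigma(y_i)$ to at most $[J_i^+:(J_i^+)^0]$ cosets of $S_i$. By Step 2, each coset allows at most $d_0$ values of $y_i$.

The number $e$ is bounded. Let $b_i(\theta_i)$ be the sum of $a_i(y_i)$ over the distinct values $y_i$ that occur in $\mathcal T$ with label $\theta_i$. The two properties and Cauchy–Schwarz give $\|b_i\|_2^2\le e\|a_i\|_2^2$. Moreover,
$$\sum_{y\in\mathcal T}\prod_ia_i(y_i)\le\sum_{(\theta_{ij})_{i<j}}\ \prod_ib_i(\theta_i)\le\prod_i\|b_i\|_2 .$$

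The last inequality is a case of Finner's inequality [5], and has a short proof. Each variable $\theta_{ij}$ occurs in exactly two factors. Sum over that variable and apply Cauchy–Schwarz. This replaces the two factors by their $\ell^2$ norms in that variable. Repeat for every variable.

This proves (6), and hence (3). The energy and sumset bounds follow by taking $k=2m$ and indicator functions, and applying Cauchy–Schwarz.

**The converse.** Suppose $W$ contains a dense open subset of $w+H$, where $H$ has nonzero image in $G$. Outside countably many proper closed subsets of $(w+H)\times H$, a pair $(w',h)$ has two properties: $w'+jh\in W$ for all $j\in\mathbb Z$, and the $G$-component of $h$ has infinite order. Such a pair exists over $\mathbb C$. Let $\Gamma$ be generated by the $S$-components of $w'$ and $h$. Then $W(\Gamma)$ contains an infinite arithmetic progression. ∎

## 6. Proof of Corollary C

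We pass from small doubling to small rank, following the strategy of [10]. The input is the weak polynomial Freiman–Ruzsa theorem of Gowers–Green–Manners–Tao [8]:

> If $Y\subset\mathbb Z^s$ is finite and $|Y+Y|\le K|Y|$ with $K\ge2$, then some $Y'\subset Y$ with $|Y'|\ge K^{-O(1)}|Y|$ has affine dimension $O(\log K)$. The implied constants are absolute.

Suppose $|Z+Z|\le K|Z|$. Let $Y$ be the image of $Z$ in $\langle Z\rangle/\text{torsion}\cong\mathbb Z^s$, and let $\mu$ be the size of the largest fibre of $Z\to Y$. By Plünnecke's inequality,
$$\mu|Y+Y|\le|3Z|\le K^3|Z|\le K^3\mu|Y|.$$
So $|Y+Y|\le K^3|Y|$, and we obtain $Y'$ as above. Since $|Y+Y'|\le K^{O(1)}|Y'|$, Ruzsa's covering lemma covers $Y$ by $K^{O(1)}$ translates of $Y'-Y'$. Hence $Z$ is covered by $K^{O(1)}$ subgroups of rank $O(\log K)$.

Part 1 now follows from Theorem A(a). Part 2 follows from Theorem B, because $E_m^{1/2m}$ is subadditive on disjoint unions. Indeed, it is the $L^{2m}$ norm of the Fourier transform of the indicator function.

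For part 3, take $\ell=2^s$ and suppose $|\ell Z|\le|Z|^m$. Then for some $j<s$, the sumset $Z'=2^jZ$ satisfies $|Z'+Z'|\le|Z|^{m/s}|Z'|$. Some translate of $Z'$ contains $Z$. Apply part 2 to that translate, with $K=2|Z|^{m/s}$ and $X=W(Z)$. This gives
$$|mW(Z)|\ge2^{-C}|Z|^{-Cm/s}|W(Z)|^m.$$
It remains to choose $s\ge Cm/\epsilon$. ∎

## 7. Sharpness

The exponent $m$ in the energy bounds is optimal, since $E_m(X)\ge|X|^m$.

The rank cannot be removed from Theorem A(a), or from the second term in (b). On any complex elliptic curve, the numbers $1,\dots,\ell$ are $x$-coordinates of points generating a group of rank at most $\ell$.

Parts (a) and (b) of Theorem A do not extend to the setting of Theorem B. Let $E$ be a complex elliptic curve, and let $\Gamma_0\subset E$ be an infinite subgroup of finite rank. Put $\Lambda_0=x(\Gamma_0\setminus\{0\})$. The rational map $(P,Q)\mapsto(x(P),x(Q))$ sends $\Gamma_0^2$ onto $\Lambda_0\times\Lambda_0$, and Theorem B applies to this set.

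However, every finite colouring of $\Lambda_0\times\Lambda_0$ contains the four corners of a monochromatic rectangle. So this set is not a finite union of Sidon sets. Also, if $\Lambda_0\supset\{1,\dots,\ell\}$, then the arbitrarily large sets $X=\{1,\dots,\ell\}\times X_0$, with $X_0\subset\Lambda_0$ finite, satisfy $E_2(X)\ge\frac{\ell}{2}|X|^2$. So here the leading constant must depend on the rank. The hypothesis that $f$ is a finite morphism to $\mathbb P^n$ therefore cannot simply be dropped from Theorem A.
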